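\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\la{\lambda}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\mcl{\mathcal L}

\title{On entire solutions of non-homogeneous double confluent Heun equations: a short proof of a theorem of Buchstaber and Glutsyuk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the double confluent Heun operators $\mcl=\mcl_{\la,\mu,n}$ that arise in the model of an overdamped Josephson junction. Buchstaber and Glutsyuk proved that, for non-resonant $b$, each of the two equations $z^{-b}\mcl(z^bf_\pm(z^{\pm1}))=d_{0\pm}+d_{1\pm}z$ with unprescribed constants $d_{j\pm}$ has an essentially unique holomorphic solution. They also proved that it is entire and can be chosen holomorphic in all the parameters. We give a short self-contained proof of the whole statement. The Taylor coefficients of the solution are written as sums over finite collections of disjoint one-point and two-point sets of integers. A single majorant gives convergence, non-vanishing and holomorphic dependence on the whole parameter domain. Uniqueness follows by looking at the largest term of a sequence. The same sum, taken over all the integers, gives the equation for the monodromy eigenvalues.
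\end{abstract}

\tableofcontents

\section{Introduction: the theorems, the idea of proof and plan of the paper}

The monodromy eigenfunctions of a double confluent Heun equation are assembled from two entire functions, each of which solves a non-homogeneous equation. The existence and uniqueness of these functions is the main result of the paper \cite{bg} by V.M.Buchstaber and A.A.Glutsyuk. Our purpose is to prove it in a simpler way. The result is recalled in Subsection 1.1 (Theorems \ref{main} and \ref{const}).

In Subsection 1.2 both theorems are deduced from one statement on three-term recurrences, Theorem \ref{general}. It is proved in Section 2 by writing the solution down and checking it. The only tool from analysis is the Weierstrass test for series of holomorphic functions.

\subsection{Main result: the entire solutions and their dependence on the parameters}

For $n,\la,\mu\in\cc$ with $\mu\neq0$ put
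\begin{equation}\label{heun}
\mcl E=z^2E''+(nz+\mu(1-z^2))E'+(\la-\mu nz)E.
\end{equation}
Given $b\in\cc$, we look for functions $f_+$, $f_-$ holomorphic near the origin, with $f_+(0)=0$, such that
\begin{equation}\label{nonhom}
z^{-b}\mcl\bigl(z^bf_\pm(z^{\pm1})\bigr)=d_{0\pm}+d_{1\pm}z
\quad\text{for some } d_{0\pm},d_{1\pm}\in\cc.
\end{equation}
The parameters range over the non-resonant domain
$$U=\{(n,\la,\mu,b)\in\cc^4 \ | \ \mu\neq0,\ b\notin\zz,\ b+n\notin\zz\}.$$

\begin{theorem}[{\cite[theorem 1.1]{bg}}]\label{main}
At each point of $U$ and for each sign, the germs $f_\pm$ described above form a one-dimensional vector space, and they extend to entire functions. In particular, the vector $d_\pm=(d_{0\pm},d_{1\pm})$ is determined up to a scalar factor. One can choose a generator $f_\pm\not\equiv0$ at every point of $U$ in such a way that $f_\pm$ is holomorphic on $\cc\times U$, the $d_{j\pm}$ are holomorphic on $U$, and $f_\pm(\rr)\subset\rr$ whenever the parameters are real.
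\end{theorem}

From now on $f_\pm$ and $d_\pm$ refer to these generators.

\begin{corollary}[{\cite[corollary 1.2]{bg}}]\label{eigen}
At a point of $U$, the number $e^{2\pi ib}$ is an eigenvalue of the monodromy of the equation $\mcl E=0$ around the origin exactly when $d_{0+}d_{1-}-d_{0-}d_{1+}=0$.
\end{corollary}

The second main theorem of \cite{bg} concerns the resonant value $b=0$.

\begin{theorem}[{\cite[theorem 1.3]{bg}}]\label{const}
Let $n\notin\zz_{\leq0}$ and $\mu\neq0$. The holomorphic germs $E$ at the origin for which $\mcl E$ is constant form a one-dimensional space, and they extend to entire functions. One can choose a generator $E\not\equiv0$ so that both $E$ and the constant $\xi_{n-1}(\la,\mu)=\mcl E$ are holomorphic in $(n,\la,\mu)$.
\end{theorem}

Thus, for these parameters, the equation $\mcl E=0$ has a non-zero entire solution exactly when $\xi_{n-1}(\la,\mu)=0$.

\subsection{Reduction to a three-term recurrence}

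Both theorems are special cases of the following one.

\begin{theorem}\label{general}
Let $C\geq1$, and let the complex numbers $\la$ and $\alpha_k,\beta_k,q_k$, $k\geq1$, satisfy
\begin{equation}\label{bounds}
|\la|\leq C,\qquad 0<|\alpha_k|\leq Ck,\qquad |\beta_k|\leq Ck,\qquad |q_k|\geq k^2/C.
\end{equation}
Then the series $\sum_{k\geq0}y_kz^k$ that have positive radius of convergence and obey
\begin{equation}\label{rec}
(q_k+\la)y_k=\alpha_ky_{k-1}+\beta_ky_{k+1},\qquad k\geq1,
\end{equation}
form a one-dimensional space. It is spanned by an entire function $Y$.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{general}.} {\it Suppose that $\la,\alpha_k,\beta_k,q_k$ are holomorphic functions on a domain $\Omega\subset\cc^m$, and that on each compact subset of $\Omega$ they satisfy \eqref{bounds} with a common $C$. Then the generators $Y\not\equiv0$ can be chosen to form a holomorphic function on $\cc\times\Omega$. Its Taylor coefficients are real at those points of $\Omega$ where all of $\la,\alpha_k,\beta_k,q_k$ are real.}

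\begin{proof}[Proof of Theorems \ref{main} and \ref{const}]
One has
$$\mcl z^x=\mu xz^{x-1}+(x(x+n-1)+\la)z^x-\mu(x+n)z^{x+1}.$$
Hence $z^{-b}\mcl(z^b\sum a_kz^k)=\sum\ell_kz^k$, where
\begin{equation}\label{ell}
\begin{gathered}
\ell_k=(p_k+\la)a_k-\mu(k+b+n-1)a_{k-1}+\mu(k+b+1)a_{k+1},\\
p_k=(k+b)(k+b+n-1).
\end{gathered}
\end{equation}
We apply this to three series, setting $a_k=0$ outside the range of summation.

For $f_+(z)=\sum_{k\geq1}a_kz^k$, all $\ell_k$ with $k\leq-1$ vanish. So \eqref{nonhom} means that $\ell_k=0$ for $k\geq2$.

For $f_-(z^{-1})=\sum_{k\leq0}a_kz^k$, all $\ell_k$ with $k\geq2$ vanish. So \eqref{nonhom} means that $\ell_k=0$ for $k\leq-1$.

For $b=0$ and $E=\sum_{k\geq0}a_kz^k$, all $\ell_k$ with $k\leq-1$ vanish, because $a_0$ enters $\ell_{-1}$ with the factor $\mu b=0$. So $\mcl E$ is constant exactly when $\ell_k=0$ for $k\geq1$.

Each of these three systems is \eqref{rec}, with the following data.
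\begin{equation}\label{table}
\begin{array}{c|c|c|c|c}
Y & y_k & q_k & \alpha_k & \beta_k\\ \hline
f_+(z)/z & a_{k+1} & p_{k+1} & \mu(k+b+n) & -\mu(k+b+2)\\
f_-(z) & a_{-k} & p_{-k} & \mu(k-b-1) & -\mu(k+1-b-n)\\
E(z) & a_k & k(k+n-1) & \mu(k+n-1) & -\mu(k+1)
\end{array}
\end{equation}
On the corresponding parameter domain none of the $q_k$, $\alpha_k$ with $k\geq1$ vanishes, and $q_k/k^2\to1$ uniformly on compact sets. Therefore \eqref{bounds} holds on each compact set with a common $C$. Theorem \ref{general} and its addendum now give all the assertions about $f_\pm$ and $E$. The constants $d_{0\pm}$, $d_{1\pm}$ and $\xi_{n-1}$ are the values of $\ell_0$, $\ell_1$ and $\ell_0$ respectively, so they are holomorphic too.
\end{proof}

\subsection{Historical remarks and plan of the paper}

The equation $\dot\phi=-\sin\phi+B+A\cos\omega t$ of the overdamped Josephson junction reduces to $\mcl E=0$ with
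$$n=\frac B\omega+1,\qquad \mu=\frac A{2\omega},\qquad \la=\frac1{4\omega^2}-\mu^2.$$
See \cite{t,bt,bg}. S.I.Tertychnyi \cite{t} solved the recurrence for the Laurent coefficients by infinite products of $2\times2$ matrices. V.M.Buchstaber and S.I.Tertychnyi \cite{bt} constructed the function $E$ of Theorem \ref{const} in the same way for integer $n\geq1$.

The proof of Theorem \ref{main} in \cite{bg} has two parts. Existence and uniqueness come from a Hadamard--Perron type theorem for a sequence of contracting M\"obius maps. The normalization that is holomorphic on all of $U$ comes from a convergence lemma for products of operators close to a projector. That lemma is applied to the two signs after two separate rescalings.

There are other routes. For fixed parameters, existence and uniqueness follow from the Perron--Kreuser theorem on the asymptotics of solutions of recurrences \cite[section 2]{gau}, which does not address dependence on parameters. J.Baerman, G.Bonori, G.Ravazzini and J.Teschner \cite{bbrt} have recently built the analogous solutions for the Heun and confluent Heun equations. They use continued fractions, then a regularized infinite product of these fractions, and then an analysis of its poles.

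The construction closest to ours is that of F.\v Stampach and P.\v S\v tov\'\i\v cek \cite[section 2]{ss}. They solve a three-term recurrence by an explicit sum over collections of disjoint pairs $\{j,j+1\}$. Their formula has the diagonal coefficients, here $q_k+\la$, in its denominators. These vanish on infinitely many hypersurfaces in $U$. To reach Theorem \ref{main} along that route, one must remove the poles, for example by a Hadamard product as in \cite{s}, and check that the resulting solution is nowhere trivial. We divide by $q_k$ alone and let $\la$ enter as the weight of a one-point set. Then there are no poles on $U$ to remove.

The devices we use are classical. The expansion of a tridiagonal determinant over disjoint pairs is Euler's rule for continuants \cite[section 6.7]{gkp}, and its majorization by a product goes back to H.von Koch, see \cite{shaw}. Uniqueness is proved by the usual diagonal dominance argument. The factorial prefactor in our solution already appears in \cite{t,bt,bg}, and our sum is what their matrix products become when multiplied out (Remark \ref{same}). Our contribution is the observation that this sum can be taken as the definition and verified directly, for both signs at once. The proof then needs no fixed point theorem, no convergence theorem for matrix products or continued fractions, and no regularization.

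Section 2 completes the proof of the main theorems. Section 3 lists the formulas that it yields for $f_\pm$, $d_{j\pm}$ and $\xi_{n-1}$. Section 4 contains the proof of Corollary \ref{eigen} and a closed form of the eigenvalue equation.

\subsection{The idea of the proof of Theorem \ref{general}}

The recurrence $q_ky_k=\alpha_ky_{k-1}$ has a factorially decreasing solution $\pi_k$. The substitution $y_k=\pi_kZ_k$ turns \eqref{rec} into
$$Z_{k-1}=Z_k+u_kZ_k+v_kZ_{k+1},\qquad u_k,v_k=O(k^{-2}).$$
We read the three terms on the right as three possibilities for the point $k$: it is left free, covered by a short tile, or covered by a long one. This tells us what $Z_k$ should be.

\section{Proof of Theorem \ref{general} and its addendum}

\noindent{\bf Step 1: a convergent sum.}
Call the sets $\{j\}$ and $\{j,j+1\}$, $j\geq1$, {\it tiles}, and give them the respective weights
\begin{equation}\label{weights}
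u_j=\frac{\la}{q_j},\qquad v_j=-\frac{\beta_j\alpha_{j+1}}{q_jq_{j+1}}.
\end{equation}
A {\it configuration} is a finite set of pairwise disjoint tiles. Its weight is the product of the weights of its tiles, and the empty configuration has weight $1$. For $k\geq0$ let $Z_k$ be the sum of the weights of all configurations lying in $\{k+1,k+2,\dots\}$.

By \eqref{bounds} we have $|u_j|,|v_j|\leq C^4j^{-2}$. A configuration contains at most one of the two tiles with a given left end $j$. Hence the series $Z_k$ is majorized term by term by the expansion of the convergent product
$$P_k=\prod_{j>k}\bigl(1+2C^4j^{-2}\bigr).$$
So $Z_k$ converges absolutely, and
\begin{equation}\label{est}
|Z_k|\leq P_0,\qquad |Z_k-1|\leq P_k-1\to0\quad\text{as } k\to\infty.
\end{equation}
In a configuration lying in $\{k,k+1,\dots\}$, the point $k$ is either uncovered, or covered by $\{k\}$, or covered by $\{k,k+1\}$. Therefore
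\begin{equation}\label{zrec}
Z_{k-1}=(1+u_k)Z_k+v_kZ_{k+1},\qquad k\geq1.
\end{equation}

\medskip
\noindent{\bf Step 2: existence and dependence on parameters.}
Put
\begin{equation}\label{sol}
\pi_k=\frac{\alpha_1\cdots\alpha_k}{q_1\cdots q_k}\quad(\pi_0=1),\qquad y_k=\pi_kZ_k,\qquad Y(z)=\sum_{k\geq0}y_kz^k.
\end{equation}
Multiply \eqref{zrec} by $\alpha_k\pi_{k-1}=q_k\pi_k$. Since $q_k\pi_kv_k=-\beta_k\pi_{k+1}$, the result is
$$\alpha_ky_{k-1}=(q_k+\la)y_k-\beta_ky_{k+1},$$
which is \eqref{rec}. By \eqref{bounds} and \eqref{est}, $|y_k|\leq P_0C^{2k}/k!$, and $y_k\neq0$ for all large $k$. Thus $Y$ is entire and $Y\not\equiv0$.

The majorants for $Z_k$ and for $Y$ depend only on $C$. In the setting of the addendum, the Weierstrass test therefore shows that each $Z_k$ is holomorphic on $\Omega$ and that $Y$ is holomorphic on $\cc\times\Omega$. If the data are real, so are all the terms of these series.

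\medskip
\noindent{\bf Step 3: uniqueness.}
Let $(\tilde y_k)$ be any solution of \eqref{rec} whose series has positive radius of convergence. Choose $R\geq1$ with $\tilde y_k=o(R^k)$. Then choose $N$ so large that $y_N\neq0$ and
\begin{equation}\label{dom}
|q_k+\la|>R(|\alpha_k|+|\beta_k|)\quad\text{for all } k>N.
\end{equation}
The solution $w_k=\tilde y_k-(\tilde y_N/y_N)y_k$ satisfies $w_N=0$ and $w_k=o(R^k)$.

Suppose that some $w_k$ with $k>N$ is non-zero. Then the sequence $|w_k|R^{-k}$, $k\geq N$, attains a positive maximum at some $k>N$. At this index $|w_{k\pm1}|\leq R|w_k|$, so \eqref{rec} gives $|q_k+\la|\leq R(|\alpha_k|+|\beta_k|)$, contrary to \eqref{dom}.

Hence $w_k=0$ for $k\geq N$. As $\alpha_k\neq0$, descending induction in \eqref{rec} gives $w_k=0$ for all $k$. So $(\tilde y_k)$ is a multiple of $(y_k)$. Theorem \ref{general} and its addendum are proved. \qed

\begin{remark}
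The auxiliary theorem 1.8 of \cite{bg} treats fixed coefficients under weaker growth assumptions. We do not need it, but it also has a quick proof. Consider the recurrence $g_ky_k=\alpha_ky_{k-1}+\beta_ky_{k+1}$ with $\alpha_k\neq0$ and $\alpha_k,\beta_k=o(g_k)$. For $R>0$ let $X_R$ be the space of its solutions with $y_k=O(R^k)$. Choose $N$ such that $|\alpha_k|/R+|\beta_k|R\leq|g_k|/2$ for $k>N$. For a given $y_N$, the map
$$(y_k)_{k>N}\mapsto\bigl((\alpha_ky_{k-1}+\beta_ky_{k+1})/g_k\bigr)_{k>N}$$
is a contraction in the norm $\sup|y_k|R^{-k}$. Hence $\dim X_R=1$. The spaces $X_R$ are nested, so they all coincide. Thus the convergent solution exists, is unique up to a factor, and is entire. This argument alone does not give a normalization valid on the whole parameter domain, which is what \eqref{sol} provides.
\end{remark}

\section{Formulas for $f_\pm$, $d_{j\pm}$ and $\xi_{n-1}$}

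In this section tiles may lie anywhere in $\zz$, and they carry the weights
\begin{equation}\label{hw}
\{j\}\mapsto\frac{\la}{p_j},\qquad\{j,j+1\}\mapsto\frac{\mu^2}{p_j}.
\end{equation}
Let $Z_{>k}$, $Z_{<k}$ and $Z_\zz$ be the sums over the configurations lying in $\{j>k\}$, $\{j<k\}$ and $\zz$ respectively. On $U$ they converge absolutely, by the majorant of Step 1. For $b=0$ and $n\notin\zz_{\leq0}$ the same holds for $Z_{>k}$ with $k\geq0$. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $(x)_0=1$.

\begin{proposition}\label{formulas}
With the normalization \eqref{sol}, the functions of Theorem \ref{main} are
$$f_+(z)=\sum_{k\geq1}\frac{\mu^{k-1}Z_{>k}}{(b+2)_{k-1}}\,z^k,\qquad
f_-(z)=\sum_{k\geq0}\frac{b\,\mu^kZ_{<-k}}{(b-k)(2-b-n)_k}\,z^k,$$
and the corresponding constants are
\begin{equation}\label{d}
\begin{aligned}
d_{0+}&=\mu(b+1)Z_{>1}, &\qquad d_{1+}&=p_1Z_{>0},\\
d_{0-}&=p_0Z_{<1}, & d_{1-}&=-\mu(b+n)Z_{<0}.
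\end{aligned}
\end{equation}
In Theorem \ref{const}, where $b=0$, one has
$$E(z)=\sum_{k\geq0}\frac{(\mu z)^k}{k!}Z_{>k},\qquad \xi_{n-1}(\la,\mu)=\la Z_{>0}+\mu^2Z_{>1}.$$
\end{proposition}

\begin{proof}
In the first and third rows of \eqref{table} one has $-\beta_j\alpha_{j+1}=\mu^2q_{j+1}$, and in the second row $-\beta_j\alpha_{j+1}=\mu^2q_j$. So the weights \eqref{weights} become \eqref{hw} under the maps $j\mapsto j+1$, $j\mapsto-j$ and $j\mapsto j$, taken in the order of the rows. Computing $\pi_k$ in each row gives the three series.

Substituting their coefficients into \eqref{ell} gives $d_{0+}$, $d_{1-}$ and $\xi_{n-1}$ as stated, together with
$$d_{1+}=(p_1+\la)Z_{>1}+\mu^2Z_{>2},\qquad d_{0-}=(p_0+\la)Z_{<0}+\mu^2\frac{p_0}{p_{-1}}Z_{<-1}.$$
These equal $p_1Z_{>0}$ and $p_0Z_{<1}$. Indeed, as in \eqref{zrec}, it suffices to sort the configurations by how the point $1$, respectively $0$, is covered.
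\end{proof}

\begin{remark}\label{same}
Let $b=0$ and $M_j=\left(\begin{smallmatrix}1+\la/p_j&\mu^2/p_j\\1&0\end{smallmatrix}\right)$. By the argument that gave \eqref{zrec}, the first column of $M_1\cdots M_N$ consists of the sums over the configurations in $\{1,\dots,N\}$ and in $\{2,\dots,N\}$. As $N\to\infty$ it tends to $(Z_{>0},Z_{>1})$. Hence our $\xi_{n-1}$ is the function of \cite{bt} and \cite[section 4]{bg}, with the same normalization.
\end{remark}

\section{Application: the equation for monodromy eigenvalues}

\begin{proof}[Proof of Corollary \ref{eigen}]
An eigenfunction with eigenvalue $e^{2\pi ib}$ is a non-zero solution of the form $z^b\sum_{k\in\zz}a_kz^k$, where the series converges on $\cc^*$. The equations $\ell_k=0$ with $k\geq2$ involve only $a_1,a_2,\dots$, and those with $k\leq-1$ involve only $a_0,a_{-1},\dots$. By Theorem \ref{main}, these equations hold exactly when the series equals $c_+f_+(z)+c_-f_-(z^{-1})$ for some $c_\pm\in\cc$. This sum is non-zero exactly when $(c_+,c_-)\neq(0,0)$, since its two parts contain different powers of $z$. The remaining equations $\ell_0=\ell_1=0$ read $c_+d_++c_-d_-=0$. So an eigenfunction exists exactly when $d_+$ and $d_-$ are linearly dependent.
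\end{proof}

\begin{theorem}
On $U$ one has
$$d_{0+}d_{1-}-d_{0-}d_{1+}=-p_0p_1Z_\zz.$$
Consequently, $e^{2\pi ib}$ is a monodromy eigenvalue exactly when $Z_\zz=0$.
\end{theorem}

\begin{proof}
Sorting the configurations in $\zz$ by whether they contain the tile $\{0,1\}$ gives
$$Z_\zz=Z_{<1}Z_{>0}+\frac{\mu^2}{p_0}Z_{<0}Z_{>1}.$$
Multiply by $-p_0p_1$ and use \eqref{d} and the equality $p_1=(b+1)(b+n)$. This proves the identity. The last assertion follows from Corollary \ref{eigen}, since $p_0p_1\neq0$ on $U$.
\end{proof}

The sum $Z_\zz$ is the Hill determinant of the system $\ell_k/p_k=0$, $k\in\zz$. The identity just proved is the counterpart of the Wronskian formula in \cite[section 2]{ss}.

\end{document}
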